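\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Diameter and orthogonal curvature]
{Diameter of K\"ahler manifolds with positive orthogonal
bisectional or orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
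We show that diameter comparison with complex projective space fails under a
lower bound on the orthogonal bisectional curvature, in every complex dimension
greater than one. We also show that the Ni--Zheng diameter bound for orthogonal
Ricci curvature, which is twice the Fubini--Study diameter, is asymptotically
optimal.
\end{abstract}

\maketitle

\section{Introduction} \label{sect1}

The orthogonal bisectional curvature of a K\"ahler manifold is the
restriction of the holomorphic bisectional curvature to perpendicular
complex lines. Its trace is the orthogonal Ricci curvature $\Ric^\perp$.
Positivity of the orthogonal bisectional curvature already forces a compact
K\"ahler manifold to be biholomorphic to $\C P^n$ \cite{Chen,Gu-Zhang}.
This paper is about how well these curvatures control the diameter.

Let $n \ge 2$, and normalize the Fubini--Study metric $g_{FS}$ on $\C P^n$ to
have holomorphic sectional curvature $4$. Its orthogonal bisectional
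curvatures equal $2$, its orthogonal Ricci curvature is $2(n-1)$, and its
diameter is $\frac{\pi}{2}$. We write $\OB \ge 2$ if all orthogonal
bisectional curvatures are at least $2$.

If the full bisectional curvature of a complete K\"ahler manifold is at least
that of $g_{FS}$, then the diameter is at most $\frac{\pi}{2}$
\cite{Li-Wang,Tsukamoto}. Ni and Zheng \cite{Ni-Zheng} proved that
\begin{equation} \label{1.1}
\OB \ge 2 \quad \implies \quad \Ric^\perp \ge 2(n-1)
\quad \implies \quad \diam \le \pi.
\end{equation}
The bound in (\ref{1.1}) is twice the diameter of the model, which leaves two
questions. Does the comparison $\diam \le \frac{\pi}{2}$ hold when
$\OB \ge 2$? Can the constant $\pi$ in the Ni--Zheng theorem be replaced by a
smaller constant, valid in all dimensions? We answer both in the negative.

The condition $\OB \ge 2$ does imply that the volume is at most that of
$g_{FS}$; see Remark \ref{2.3}. Nevertheless, the diameter comparison fails
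even near the model.

\begin{theorem} \label{1.2}
For each $n \ge 2$, every $C^\infty$-neighborhood of $g_{FS}$ contains a
K\"ahler metric on $\C P^n$ with $\OB > 2$ and $\diam > \frac{\pi}{2}$.
\end{theorem}

For the orthogonal Ricci curvature, the standard quadrics give diameters that
tend to $\frac{\pi}{\sqrt{2}}$ as $n \rightarrow \infty$. We close the gap
between this and (\ref{1.1}).

\begin{theorem} \label{1.3}
There is a constant $C < \infty$ so that for each $n \ge 2$, the manifold
$\C P^n$ has a K\"ahler metric with $\Ric^\perp \ge 2(n-1)$ and
\begin{equation} \label{1.4}
\diam \ge \pi - \frac{C}{\log n}.
\end{equation}
\end{theorem}

Thus the optimal constant in the Ni--Zheng theorem tends to $\pi$ as
$n \rightarrow \infty$. We do not determine the optimal constant in any fixed
dimension, for either curvature condition.

The other recent diameter results that we know of have different hypotheses.
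Maximal diameter is studied in \cite{Datar-Seshadri} for the full bisectional
curvature, and in \cite{Chu-Lee-Zhu,Zhu} for the holomorphic sectional
curvature. K\"ahler improvements of Myers' theorem are in
\cite{Baudoin-Munteanu,Chakraborty-Wang-Wu}.

Both proofs rest on one observation. Write a K\"ahler potential on $\C P^n$
as $\log F$, with $F$ homogeneous on $\C^{n+1}$. If we add to $F$ a function of
two of the coordinates, then the metric on the corresponding projective line
can be changed at will, while the bisectional curvature between the line and
its normal directions stays the same. The difficulty is to make up for the
curvature that is lost elsewhere. For Theorem \ref{1.2} we use potentials of
the form $Q \log Q$, which are familiar from Guillemin's work on toric manifolds
\cite{Guillemin}. For Theorem \ref{1.3} we use an ansatz of Calabi type
\cite{Calabi}, and the loss is absorbed by the large dimension.

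Section \ref{sect2} fixes conventions and collects some background.
In Section \ref{sect3} we
\begin{itemize}
\item linearize the orthogonal bisectional curvature and the distance at
$g_{FS}$,
\item find a singular deformation that is borderline for the diameter
comparison, and
\item perturb it to prove Theorem \ref{1.2}.
\end{itemize}
Section \ref{sect4} contains the construction for Theorem \ref{1.3}.

\section{Some facts from K\"ahler comparison geometry} \label{sect2}

We identify $TM$ with $T^{(1,0)}M$. A local potential of a K\"ahler metric $g$
is a function $\Phi$ with $\omega = \frac{\sqrt{-1}}{2} \ddb \Phi$, so that
$|v|^2 = \Phi_{i \ov{j}} v^i \ov{v^j}$. We also write $\ddb \Phi$ for the
Hermitian form $(\Phi_{i \ov{j}})$. The curvature tensor is
\begin{equation} \label{2.1}
R_{i \ov{j} k \ov{l}} = - \Phi_{i \ov{j} k \ov{l}} +
g^{p \ov{q}} \Phi_{i k \ov{q}} \Phi_{p \ov{j} \ov{l}}.
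\end{equation}
For unit vectors $v$ and $w$, the bisectional curvature is
$B(v,w) = 2R(v, \ov{v}, w, \ov{w})$. It is an orthogonal bisectional curvature
if the Hermitian product $\langle v, w \rangle$ vanishes. The holomorphic
sectional curvature is $H(v) = B(v,v)$. If $\{e_j\}$ is a unitary basis, then
\begin{equation} \label{2.2}
\Ric(v) = \sum_{j=1}^n B(v, e_j), \qquad \Ric^\perp(v) = \Ric(v) - H(v).
\end{equation}
The metric $g_{FS}$ has potential $\log |Z|^2$, with $Z \in \C^{n+1}$, and it
has $B(v,w) = 2 + 2|\langle v,w \rangle|^2$.

\begin{remark} \label{2.3}
The following facts are for orientation and are not used in the constructions.
Let $M$ be a complete K\"ahler manifold of dimension $n \ge 2$.
\begin{enumerate}
\item If $H \ge 4$ then $\diam(M) \le \frac{\pi}{2}$ \cite{Tsukamoto}. The
proof varies a geodesic $\gamma$ in the direction $J\gamma'$.
\item The bound (\ref{1.1}) comes from varying $\gamma$ in the directions
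perpendicular to $\gamma'$ and $J \gamma'$ \cite{Ni-Zheng}.
\item If $\OB \ge 2$ then $M$ is biholomorphic to $\C P^n$
\cite{Chen,Gu-Zhang}. The scalar curvature is a multiple of the average
orthogonal bisectional curvature, so it is at least that of $g_{FS}$. As the
mean scalar curvature is determined by the K\"ahler class, the volume is at most
that of $g_{FS}$.
\item The standard quadric in $\C P^{n+1}$ has $\Ric = 2n$, $H \le 4$ and
diameter $\frac{\pi}{\sqrt{2}}$. For $n \ge 3$, a rescaling has
$\Ric^\perp \ge 2(n-1)$ and diameter
$\frac{\pi}{\sqrt{2}} \sqrt{\frac{n-2}{n-1}}$.
\end{enumerate}
\end{remark}

\section{Lower bounds on orthogonal bisectional curvature} \label{sect3}

\subsection{Linearization at the Fubini--Study metric}

Given a smooth real function $\phi$ on $\C P^n$, let $g_t$ be the metric with
potential $\log |Z|^2 + t \phi$. It is K\"ahler for small $t$.

By a {\em frame} we mean a triple $(Z,v,w)$ of Hermitian-orthonormal vectors in
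$\C^{n+1}$. We say that it lies over $[Z] \in \C P^n$. Put
$f(Z) = |Z|^2 \phi([Z])$, and define a function on frames by
\begin{equation} \label{3.1}
D\phi(Z,v,w) = - \left( \partial_v \ov{\partial}_v
\partial_w \ov{\partial}_w f \right)(Z).
\end{equation}

\begin{lemma} \label{3.2}
Let $A \in \R$ and suppose that $D\phi > -A$ on all frames. Then for small
$t > 0$, the metric $(1-At) g_t$ has $\OB > 2$.
\end{lemma}
\begin{proof}
Fix a unit vector $Z$ and use the chart $\xi \mapsto [Z + \xi]$, with
$\xi \in Z^\perp$. The potential of $g_t$ is $\log(1 + |\xi|^2) + t\phi$. At
$\xi = 0$ its third derivatives are $O(t)$, so (\ref{2.1}) gives
\begin{equation} \label{3.3}
R_t(v, \ov{v}, w, \ov{w}) = |v|^2 |w|^2 + |\langle v,w \rangle|^2
- t \phi_{v \ov{v} w \ov{w}} + O(t^2).
\end{equation}
The norms and the product here are Euclidean. If $v$ and $w$ are
$g_t$-orthonormal, then $|v|^2 = 1 - t\phi_{v \ov{v}}$,
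$|w|^2 = 1 - t \phi_{w \ov{w}}$ and $\langle v,w \rangle = O(t)$. Hence
\begin{equation} \label{3.4}
R_t(v, \ov{v}, w, \ov{w}) = 1 - t \left( \phi_{v \ov{v} w \ov{w}} +
\phi_{v \ov{v}} + \phi_{w \ov{w}} \right) + O(t^2).
\end{equation}
On the right-hand side we may replace $(v,w)$ by a Euclidean orthonormal pair
at distance $O(t)$. Since $f(Z+\xi) = (1 + |\xi|^2) \phi$, the expression in
parentheses then equals $-D\phi(Z,v,w)$. The error terms are uniform in the
frame, by compactness.

The orthogonal bisectional curvatures of $(1-At)g_t$ are therefore at least
$2 + 2t(A + \min D\phi) + O(t^2)$, which is greater than $2$ for small $t > 0$.
\end{proof}

Write $Z = (Z_0, Z_1, Z')$ with $Z' \in \C^{n-1}$. Let $e_0$ and $e_1$ be the
first two standard basis vectors. Put $p = [e_0]$ and $q = [e_1]$, and let
$\Lambda = \{Z' = 0\}$ be the line through them. Where $(Z_0, Z_1) \neq 0$, put
\begin{equation} \label{3.5}
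s = \frac{|Z_0|^2 - |Z_1|^2}{|Z_0|^2 + |Z_1|^2}.
\end{equation}
We only consider functions $\phi$ whose restriction to $\Lambda$ has the form
$h(s)$. For these, put
\begin{equation} \label{3.6}
\ell(\phi) = \frac{1}{\pi} \int_{-1}^1
\frac{\left( (1-s^2) h'(s) \right)'}{\sqrt{1-s^2}} \: ds.
\end{equation}

\begin{lemma} \label{3.7}
As $t \rightarrow 0$, we have
$d_{g_t}(p,q) \ge \frac{\pi}{2} \left( 1 + \frac{t}{2} \ell(\phi) \right)
+ o(t)$.
\end{lemma}
\begin{proof}
Let $\gamma_t$ be a minimizing $g_t$-geodesic from $p$ to $q$. Parametrize it
by $g_{FS}$-arclength $r$. Its $g_{FS}$-length is at least $\frac{\pi}{2}$, so
\begin{equation} \label{3.8}
d_{g_t}(p,q) \ge \frac{\pi}{2} +
\frac{t}{2} \int (\ddb \phi)(\gamma_t', \ov{\gamma_t'}) \: dr + O(t^2).
\end{equation}
Any sequence of $t$'s tending to zero has a subsequence along which $\gamma_t$
converges in $C^1$ to a minimizing $g_{FS}$-geodesic from $p$ to $q$. Such a
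geodesic is a meridian
$\gamma(r) = [(\cos r) e_0 + e^{\sqrt{-1}\theta} (\sin r) e_1]$ of $\Lambda$,
with $r \in \left[ 0, \frac{\pi}{2} \right]$. Along it, $s = \cos 2r$. Since
$\Lambda$ is a round sphere of curvature $4$, we have
\begin{equation} \label{3.9}
(\ddb \phi)(\gamma', \ov{\gamma'}) = \frac14 \triangle_\Lambda \phi =
\left( (1-s^2) h' \right)'.
\end{equation}
Hence the integral in (\ref{3.8}) tends to $\frac{\pi}{2} \ell(\phi)$,
whatever the value of $\theta$.
\end{proof}

Rescaling by $1-At$ multiplies distances by $1 - \frac{t}{2}A + O(t^2)$.
To prove Theorem \ref{1.2}, it is therefore enough to find a smooth $\phi$ and a
number $A$ with
\begin{equation} \label{3.10}
D\phi > -A \mbox{ on all frames}, \qquad \ell(\phi) > A.
\end{equation}

\subsection{A borderline deformation}

Let $Q(\cdot, \cdot)$ be a positive semidefinite Hermitian form on $\C^{n+1}$,
and write $Q(\xi) = Q(\xi, \xi)$. Given $Z$ with $Q(Z) > 0$, define another
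Hermitian form by
\begin{equation} \label{3.11}
\Pi(\xi) = Q(\xi) - \frac{|Q(\xi, Z)|^2}{Q(Z)} =
\min_{\mu \in \C} Q(\xi + \mu Z).
\end{equation}
It is positive semidefinite, and its null space is the sum of $\C Z$ and the
null space of $Q$.

\begin{lemma} \label{3.12}
At $Z$, we have
\begin{equation} \label{3.13}
\partial_v \ov{\partial}_v \partial_w \ov{\partial}_w (Q \log Q) =
\frac{\Pi(v) \Pi(w) + |\Pi(v,w)|^2}{Q(Z)}.
\end{equation}
\end{lemma}
\begin{proof}
Put $\lambda(\xi) = Q(\xi, Z)/Q(Z)$, which is complex linear in $\xi$, and put
$a(\xi) = Q(Z) |1 + \lambda(\xi)|^2$. Then $Q(Z + \xi) = a + \Pi$, so
\begin{equation} \label{3.14}
(Q \log Q)(Z+\xi) = a \log a + \Pi (1 + \log a) + \frac{\Pi^2}{2a} +
O(|\xi|^6).
\end{equation}
The function $\log a$ is the sum of a holomorphic function and its conjugate.
Hence each monomial in the Taylor series of the first two terms has degree at
most one in $\xi$, or degree at most one in $\ov{\xi}$. The part of bidegree
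$(2,2)$ is therefore $\Pi^2/(2Q(Z))$, which gives (\ref{3.13}).
\end{proof}

For $\kappa \in (0,1]$, put
\begin{equation} \label{3.15}
Q_\pm(Z) = |Z|^2 \pm \kappa \left( |Z_0|^2 - |Z_1|^2 \right), \qquad
\phi_\kappa = - \sum_{\pm} \frac{Q_\pm}{|Z|^2} \log \frac{Q_\pm}{|Z|^2}.
\end{equation}
If $\kappa < 1$ then $\phi_\kappa$ is smooth. The function $\phi_1$ is smooth
away from $p$ and $q$, and $\phi_\kappa \rightarrow \phi_1$ smoothly on compact
subsets of $\C P^n - \{p,q\}$.

\begin{proposition} \label{3.16}
The functions $\phi_\kappa$ have the following properties.
\begin{enumerate}
\item $D\phi_\kappa \ge -2$ wherever $\phi_\kappa$ is smooth.
\item Suppose that $Z_0 Z_1 \neq 0$ and $D\phi_1(Z,v,w) = -2$. Then
$[Z] \in \Lambda$, and one of $v$, $w$ is orthogonal to both $e_0$ and $e_1$.
\item $\lim_{\kappa \rightarrow 1} \ell(\phi_\kappa) = 2$.
\end{enumerate}
\end{proposition}
\begin{proof}
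(1). As $Q_+ + Q_- = 2|Z|^2$, we have
\begin{equation} \label{3.17}
|Z|^2 \phi_\kappa = 2 |Z|^2 \log |Z|^2 - \sum_\pm Q_\pm \log Q_\pm.
\end{equation}
For the form $|Z|^2$, the right-hand side of (\ref{3.13}) equals one on every
frame. Letting $\Pi_\pm$ be the forms (\ref{3.11}) associated to $Q_\pm$,
we obtain
\begin{equation} \label{3.18}
D\phi_\kappa(Z,v,w) = -2 + \sum_\pm
\frac{\Pi_\pm(v) \Pi_\pm(w) + |\Pi_\pm(v,w)|^2}{Q_\pm(Z)} \ge -2.
\end{equation}

(2). When $\kappa = 1$, the null spaces of $Q_+$ and $Q_-$ are $\C e_1$ and
$\C e_0$, respectively. Equality in (\ref{3.18}) then implies that for each
$j \in \{0,1\}$, one of $v$, $w$ lies in $\spann(Z, e_j)$. Being orthogonal to
$Z$, that vector is a multiple of $k_j = e_j - \ov{Z_j} Z$.

Now $|\langle k_0, k_1 \rangle| = |Z_0 Z_1| \neq 0$, whereas $v \perp w$.
Hence the same vector, say $v$, is a multiple of both $k_0$ and $k_1$. Then
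$\spann(Z,v)$ contains $e_0$ and $e_1$, so it equals $\spann(e_0, e_1)$. Thus
$[Z] \in \Lambda$, and $w$ is orthogonal to $e_0$ and $e_1$.

(3). On $\Lambda$ we have
$h(s) = - \sum_\pm (1 \pm \kappa s) \log (1 \pm \kappa s)$, so
\begin{equation} \label{3.19}
\left( (1-s^2) h' \right)' = 2 \kappa s \log \frac{1 + \kappa s}{1 - \kappa s}
- \frac{2 \kappa^2 (1-s^2)}{1 - \kappa^2 s^2}.
\end{equation}
This is bounded in absolute value by
$2 \left| \log \frac{1+s}{1-s} \right| + 2$. Dominated convergence and an
integration by parts give
\begin{equation} \label{3.20}
\lim_{\kappa \rightarrow 1} \ell(\phi_\kappa) =
\frac{1}{\pi} \int_{-1}^1 \frac{2s}{\sqrt{1-s^2}} \log \frac{1+s}{1-s} \: ds
- 2 = \frac{1}{\pi} \int_{-1}^1 \frac{4 \: ds}{\sqrt{1-s^2}} - 2 = 2.
\end{equation}
\end{proof}

\subsection{Increasing the diameter}

Proposition \ref{3.16} says that $\phi_\kappa$ almost satisfies (\ref{3.10})
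with $A = 2$, and that there is room to spare on most frames. We use this room
to lengthen the meridians of $\Lambda$.

\begin{proof}[Proof of Theorem \ref{1.2}]
Choose a nonzero function $k \in C^\infty_c(-1,1)$ with $k \ge 0$. Choose
$\zeta \in C^\infty([0,1])$ that equals one near $0$ and vanishes on
$\left[ \frac12, 1 \right]$. Define a smooth function $\psi$ on $\C P^n$ by
\begin{equation} \label{3.21}
|Z|^2 \psi = \left( |Z_0|^2 + |Z_1|^2 \right) k(s) \:
\zeta \left( \frac{|Z'|^2}{|Z|^2} \right).
\end{equation}
Its support $K$ is a compact subset of $\{Z_0 Z_1 \neq 0\}$. Integrating by
parts twice in (\ref{3.6}) gives
\begin{equation} \label{3.22}
\ell(\psi) = \frac{1}{\pi} \int_{-1}^1 \frac{k(s)}{(1-s^2)^{3/2}} \: ds > 0.
\end{equation}
We scale $k$ so that $\ell(\psi) = 3$.

Let ${\mathcal F}$ be the compact set of frames over $K$. Near $\Lambda$, the
right-hand side of (\ref{3.21}) does not depend on $Z'$. By Proposition
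\ref{3.16}(2), it follows that $D\psi = 0$ at every frame in ${\mathcal F}$
where $D\phi_1 = -2$. Hence there is some $\delta > 0$ so that
$D\phi_1 \ge -2 + \delta$ on the compact set
${\mathcal F} \cap \{D\psi \le -1\}$. Fix $\epsilon > 0$ with
$\epsilon \max |D\psi| < \delta$. Treating the cases $D\psi \le -1$ and
$D\psi > -1$ separately, we find that
\begin{equation} \label{3.23}
D(\phi_1 + \epsilon \psi) > -2 - \epsilon \qquad \mbox{on } {\mathcal F}.
\end{equation}

Now put $\phi = \phi_\kappa + \epsilon \psi$, with $\kappa < 1$. This function
is smooth. If $\kappa$ is close enough to one, then $D\phi > -2-\epsilon$ on
${\mathcal F}$, by (\ref{3.23}) and uniform convergence. On all other frames,
$D\phi = D\phi_\kappa \ge -2$. By Proposition \ref{3.16}(3), we can also assume
that
\begin{equation} \label{3.24}
\ell(\phi) = \ell(\phi_\kappa) + 3\epsilon > 2 + \epsilon.
\end{equation}
Thus (\ref{3.10}) holds with $A = 2 + \epsilon$. By Lemmas \ref{3.2} and
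\ref{3.7}, for small $t > 0$ the metric $(1-At)g_t$ has $\OB > 2$ and
$d(p,q) > \frac{\pi}{2}$. It converges smoothly to $g_{FS}$ as
$t \rightarrow 0$.
\end{proof}

\begin{remark} \label{3.25}
Being close to $g_{FS}$, these metrics have positive sectional curvature.
Adding that hypothesis to $\OB \ge 2$ therefore does not restore the diameter
comparison.
\end{remark}

\section{Lower bounds on orthogonal Ricci curvature} \label{sect4}

\subsection{The metrics}

Fix a smooth metric $g_\Sigma$ of area $\pi$ on the two-sphere, having two
points $x_0$ and $x_1$ at distance at least $\pi$. For example, one can take a
long thin ellipsoid. By uniformization and the $\ddb$-lemma, we can regard
$g_\Sigma$ as the K\"ahler metric on $\C P^1$ with potential
$\log |z|^2 + \varphi([z])$, for some $\varphi \in C^\infty(\C P^1)$.
Here $z \in \C^2$. Also fix a smooth function $\chi_0 : \R \rightarrow [0,1]$
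that vanishes on $(-\infty, 0]$, equals one on $[T, \infty)$ for some $T$, and
has its first four derivatives bounded by one in absolute value.

In this section, $C$ and the constants in $O(\cdot)$ depend only on $\varphi$ and
$\chi_0$. In particular, they do not depend on $n$ or on the small parameter
$\eta > 0$ that we now introduce. The value of $C$ may change from line to line.
Put
\begin{equation} \label{4.1}
u_1 = \log \tan^2 \eta - \max |\varphi| - 1, \qquad u_0 = u_1 - \frac{T}{\eta},
\qquad \chi(u) = \chi_0(\eta(u - u_0)).
\end{equation}
Then $u_1 < 0$ and $e^{-u_0} \le e^{C/\eta}$. The function $\chi$ vanishes for
$u \le u_0$ and equals one for $u \ge u_1$. Its first four derivatives are
bounded by $\eta$.

Let $n \ge 3$. Write points of $\C^{n+1}$ as $(z,w)$, with $z \in \C^2$ and
$w = (w_1, \ldots, w_{n-1}) \in \C^{n-1}$. Put
\begin{equation} \label{4.2}
\tau = |w|^2, \qquad u = \log \frac{|z|^2}{\tau}, \qquad
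E = |z|^2 e^{\chi(u) \varphi([z])}, \qquad F = \tau + E.
\end{equation}
For a constant $b \in [0,1]$, we also write $E_b = |z|^2 e^{b \varphi([z])}$.
Near $z = 0$ we have $E = |z|^2$, and near $w = 0$ we have $E = E_1$. Hence $F$
is smooth and positive on $\C^{n+1} - 0$. It satisfies
$F(\lambda z, \lambda w) = |\lambda|^2 F(z,w)$, so $g = \ddb \log F$ is a smooth
Hermitian form on $\C P^n$.

The form $g$ is invariant under the action of $U(n-1)$ on $w$. Every orbit meets
the plane
\begin{equation} \label{4.3}
N = \{w_2 = \ldots = w_{n-1} = 0\} \cong \C P^2.
\end{equation}
The restriction $g_N$ of $g$ to $N$ does not depend on $n$.
We regard $F$ as a function of $(z, \tau)$. Its derivative $F_\tau$ and the
product $F F_{\tau\tau}$ are homogeneous of degree zero, so they define
functions on $N$.

\begin{lemma} \label{4.4}
For small $\eta$, the form $g_N$ is a K\"ahler metric with
$|\Rm(g_N)| \le e^{C/\eta}$. Furthermore, on $N$ we have
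\begin{equation} \label{4.5}
F_\tau = 1 + O(\eta), \qquad F F_{\tau \tau} = O(\eta), \qquad
|\ddb \log F_\tau|_{g_N} = O(\eta).
\end{equation}
\end{lemma}
\begin{proof}
The function $\log E_b$ is a potential for the metric
$(1-b) g_{FS} + b g_\Sigma$ on $\C P^1$. Thus $\ddb \log E_b$ is positive
semidefinite on $\C^2 - 0$, and its null direction is the radial one, on which
$\partial \log E_b$ is nonzero. Hence
\begin{equation} \label{4.6}
\ddb E_b = E_b \left( \ddb \log E_b + |\partial \log E_b|^2 \right)
\end{equation}
is positive definite. It is homogeneous of degree zero, so it is uniformly
equivalent to the Euclidean metric, for all $b \in [0,1]$.

On the compact region $\{|z| \ge |w_1|\}$ of $N$ we have $F = \tau + E_1$.
This function is homogeneous and strictly plurisubharmonic, so $g_N$ is positive
there. It is also independent of $\eta$ there. On the region $\{u \le u_0\}$,
the form $g_N$ is the Fubini--Study metric. On both regions $F_\tau = 1$, so
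(\ref{4.5}) holds trivially.

It remains to consider the annulus $e^{u_0} \le |z|^2 \le 1$ in the chart
$w_1 = 1$, where $g_N = \ddb \log(1+E)$. For constant $b$, we have
\begin{equation} \label{4.7}
\ddb \log(1 + E_b) = \frac{E_b}{1+E_b} \: \ddb \log E_b +
\frac{E_b}{(1+E_b)^2} \: |\partial \log E_b|^2.
\end{equation}
Since $E_b$ is bounded when $|z| \le 1$, comparison with (\ref{4.6}) shows that
(\ref{4.7}) is uniformly equivalent to the Euclidean metric.

At a given point, take $b = \chi(u)$. For $0 \le j \le 2$, the $j$-th
derivatives of $E$ and $E_b$ at that point differ by $O(\eta |z|^{2-j})$. Hence
$g_N$ differs from (\ref{4.7}) by $O(\eta)$. For small $\eta$, it is therefore
also uniformly equivalent to the Euclidean metric. For $j \le 4$, the $j$-th
derivatives of $E$ are $O(|z|^{2-j})$. Equation (\ref{2.1}) then gives
$|\Rm(g_N)| \le C|z|^{-2} \le e^{C/\eta}$.

Finally,
\begin{equation} \label{4.8}
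F_\tau - 1 = - \chi' \varphi \: \frac{E}{\tau}, \qquad
F_{\tau\tau} = \left( \chi' \varphi + \chi'' \varphi + (\chi' \varphi)^2 \right)
\frac{E}{\tau^2}.
\end{equation}
On the annulus, $F_{\tau \tau} = O(\eta)$, and the $j$-th derivatives of
$F_\tau - 1$ are $O(\eta |z|^{2-j})$ for $0 \le j \le 2$. This gives
(\ref{4.5}).
\end{proof}

\subsection{Curvature}

\begin{proposition} \label{4.9}
For small $\eta$ and all $n \ge 3$, the form $g$ is a K\"ahler metric on
$\C P^n$ with
\begin{equation} \label{4.10}
\Ric^\perp \ge 2(n-2)(1 - C\eta) - e^{C/\eta}.
\end{equation}
\end{proposition}
\begin{proof}
By symmetry, it is enough to work at points of $N$. Take a standard affine chart
$(x,y)$, where $x$ is a coordinate on $N$ and $y = (w_2, \ldots, w_{n-1})$.
The potential $\Phi = \log F$ has the expansion
\begin{equation} \label{4.11}
\Phi(x,y) = \Phi(x,0) + \nu(x) |y|^2 + \frac12 \sigma(x) |y|^4 + O(|y|^6),
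\qquad \nu = \frac{F_\tau}{F}, \quad \sigma = \frac{F_{\tau\tau}}{F} - \nu^2.
\end{equation}
Along $N$, the form $g$ is the orthogonal sum of $g_N$ and $\nu |dy|^2$. By Lemma
\ref{4.4}, it is positive.

Use Latin indices for $x$ and Greek indices for $y$. Since $\Phi$ is invariant
under $y \mapsto e^{\sqrt{-1} \theta} y$, a curvature component vanishes along
$N$ unless it has as many barred as unbarred Greek indices. From (\ref{2.1}), the
components $R_{i \ov{j} k \ov{l}}$ are those of $g_N$, and
\begin{equation} \label{4.12}
R_{i \ov{j} \alpha \ov{\beta}} = - \nu \: (\log \nu)_{i \ov{j}} \:
\delta_{\alpha \beta}, \qquad
R_{\alpha \ov{\beta} \gamma \ov{\delta}} = - \sigma \left(
\delta_{\alpha \beta} \delta_{\gamma \delta} +
\delta_{\alpha \delta} \delta_{\gamma \beta} \right).
\end{equation}
Put
\begin{equation} \label{4.13}
\Theta = - \ddb \log \nu = g_N - \ddb \log F_\tau, \qquad
c = - \frac{\sigma}{\nu^2} = 1 - \frac{F F_{\tau\tau}}{F_\tau^2}.
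\end{equation}
By (\ref{4.5}), we have $|\Theta - g_N|_{g_N} = O(\eta)$ and $c = 1 + O(\eta)$.

Let $v = X + Y$ be a unit vector, with $X$ tangent to $N$ and $Y$ normal to $N$.
The normal space has dimension $n-2$, so (\ref{2.2}) and (\ref{4.12}) give
\begin{align} \label{4.14}
\Ric(v) & = \Ric_{g_N}(X,X) + 2(n-2) \Theta(X, \ov{X}) +
2 \left( \tr_{g_N} \Theta + (n-1) c \right) |Y|^2, \\
H(v) & = 2 R_{g_N}(X, \ov{X}, X, \ov{X}) + 8 \Theta(X, \ov{X}) |Y|^2 +
4 c |Y|^4. \notag
\end{align}
Using the curvature bound in Lemma \ref{4.4}, we get
$\Ric(v) \ge 2(n-2)(1 - C\eta) - e^{C/\eta}$ and $H(v) \le e^{C/\eta}$.
This proves (\ref{4.10}).
\end{proof}

\subsection{Diameter}

\begin{proposition} \label{4.15}
The metric $g$ has diameter at least $\pi - 2\eta$.
\end{proposition}
\begin{proof}
Define $r : \C P^n \rightarrow \left[ 0, \frac{\pi}{2} \right]$ by
$\tan^2 r = E_1/\tau$. The level set $\{r = \frac{\pi}{2}\}$ is the line
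$\{w = 0\}$. We regard $x_0$ and $x_1$ as points of this line.

Where $r \ge \eta$, we have $u = \log \tan^2 r - \varphi > u_1$, and so
$F = \tau + E_1$. Hence on $\{\eta \le r < \frac{\pi}{2}\}$,
\begin{equation} \label{4.16}
g = \sin^2 r \: \ddb \log E_1 + \cos^2 r \: \ddb \log \tau +
\sin^2 r \cos^2 r \: |\partial \log \tan^2 r|^2.
\end{equation}
The function $\log \tau$ is plurisubharmonic, and
$|\partial f|^2 \ge \frac14 df^2$ for any real function $f$. It follows that
\begin{equation} \label{4.17}
g \ge dr^2 + \sin^2 r \: g_\Sigma,
\end{equation}
where $g_\Sigma$ is pulled back by $[z:w] \mapsto [z]$.

Let $\gamma$ be a piecewise smooth path from $x_0$ to $x_1$. After a perturbation
that changes its length arbitrarily little, we can assume that it meets the line
$\{w = 0\}$ only at its endpoints. Suppose first that $\gamma$ meets
$\{r \le \eta\}$. By (\ref{4.17}), its initial and final pieces in
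$\{r \ge \eta\}$ each have length at least $\frac{\pi}{2} - \eta$.

Otherwise, put $\vartheta = \min \left( d_\Sigma(x_0, [z]), \pi \right)$ and
consider the map
\begin{equation} \label{4.18}
(\cos r, \: \sin r \cos \vartheta, \: \sin r \sin \vartheta)
\end{equation}
to the unit two-sphere. By (\ref{4.17}), this map does not increase the length of
$\gamma$. It sends $x_0$ and $x_1$ to antipodal points, so $\gamma$ has length at
least $\pi$. In either case, the length is at least $\pi - 2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.3}]
Let $C_0$ be the constant in (\ref{4.10}). For large $n$, take
$\eta = 2C_0/\log n$, so that $e^{C_0/\eta} = \sqrt{n}$. Proposition \ref{4.9}
gives a constant $C_1$ so that
\begin{equation} \label{4.19}
\Ric^\perp(g) \ge 2(n-1) \left( 1 - \frac{C_1}{\log n} \right) > 0.
\end{equation}
The metric $\left( 1 - \frac{C_1}{\log n} \right) g$ then has
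$\Ric^\perp \ge 2(n-1)$. By Proposition \ref{4.15}, its diameter is at least
\begin{equation} \label{4.20}
\left( 1 - \frac{C_1}{\log n} \right)^{1/2}
\left( \pi - \frac{4C_0}{\log n} \right) \ge \pi - \frac{C}{\log n}.
\end{equation}
For the finitely many remaining values of $n$, the metric $g_{FS}$ satisfies
(\ref{1.4}) after $C$ is increased. This proves the theorem.
\end{proof}

\end{document}
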